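\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\X}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rea}{Re}

\title[The AHSp for lattice sums]{The approximate hyperplane series property for lattice sums and vector-valued function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the sums of Banach spaces into which the Bishop-Phelps-Bollob\'as theorem holds for operators defined on $\ell_1$. A sum with respect to an arbitrary Banach sequence lattice $E$ has the approximate hyperplane series property if and only if $E$ has this property and the summands have it uniformly. The same holds for K\"othe-Bochner spaces and for the vector-valued version of any Banach lattice. The modulus of the sum is bounded by a composition of the two moduli involved, and this bound is optimal for all power types. We also give a reflexive Banach lattice with the approximate hyperplane series property that fails the approximate hyperplane property.
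\end{abstract}

\maketitle

\section{Introduction}

Bishop and Phelps \cite{BP} proved that the norm attaining functionals are dense in the dual of every Banach space. Bollob\'as \cite{Bol} observed that one can approximate simultaneously a functional and a point where it almost attains its norm. The density problem for operators goes back to Lindenstrauss \cite{Lin}, and the operator version of the theorem of Bollob\'as was formulated by Acosta, Aron, Garc\'{\i}a and Maestre \cite{AAGM}. Below, $S_X$ is the unit sphere and $X^*$ the dual of a nonzero Banach space $X$ over $\K=\R$ or $\C$.

\begin{definition}
A pair $(X,Y)$ has the \emph{Bishop-Phelps-Bollob\'as property} (BPBp) if to each $\eps>0$ there corresponds $\eta>0$ as follows. Whenever $T\colon X\to Y$ is a norm-one operator, $x\in S_X$ and $\|Tx\|>1-\eta$, some norm-one operator $S$ attains its norm at some $u\in S_X$ with $\|S-T\|<\eps$ and $\|u-x\|<\eps$.
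\end{definition}

By \cite[Theorem 4.1]{AAGM}, the pair $(\ell_1,Y)$ has the BPBp exactly when $Y$ has the approximate hyperplane series property (AHSp), recalled in Definition \ref{def-AHSp}. Finite-dimensional spaces, uniformly convex spaces, $L_1(\mu)$ and $C(K)$ have it \cite[Propositions 3.5--3.8]{AAGM}. Choi, Kim, Lee and Mart\'{\i}n \cite{CKLM} isolated a sufficient condition, the approximate hyperplane property (AHp), which in a local form covered all the examples known to them.

The behaviour of the AHSp under sums has been studied one class of norms at a time. The case of $c_0$- and $\ell_\infty$-sums is settled in \cite[Proposition 2.4]{ACKLM}, and that of finite $\ell_p$-sums in \cite{AAG}. Acosta, Masty{\l}o and Soleimani-Mourchehkhorti treated absolute sums of two spaces \cite[Theorem 2.6]{AMS}, and Acosta and Soleimani-Mourchehkhorti extended this to finitely many summands \cite[Theorem 3.3]{AS}. For infinite sums, the best general result that we know is \cite[Theorem 2.10]{AMS}. It states that $(\oplus\sum X_k)_E$ has the AHSp if the sequence lattice $E$ has the AHSp and is \emph{uniformly monotone}, and the spaces $X_k$ have the \emph{AHp} uniformly. An example in \cite{AS} shows that some assumption on $E$ is needed. In the converse direction, the summands inherit the AHSp uniformly when $E$ is order continuous \cite[Proposition 2.12]{AMS}; see also \cite{Ga}. As for function spaces, $L_1(\mu,X)$ has the AHSp when $X$ has the AHp or its local form \cite[Theorem 2.11]{CKLM}. For $C(K,X)$ see \cite[Theorem 11]{CK} and \cite[Proposition 2.8]{ACKLM}.

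Here we give a complete characterization (Theorem \ref{main}). With no assumption on the lattice $E$, an $E$-sum has the AHSp if and only if $E$ has the AHSp and the summands have the AHSp uniformly. The proof applies equally to K\"othe-Bochner spaces and to the vector-valued version of an abstract Banach lattice. In particular, $L_p(\mu,X)$ has the AHSp if and only if $X$ has it (Corollary \ref{cor}). The theorem comes with an estimate of the modulus of the sum, which is optimal (Theorem \ref{sharp}). We also show that the AHSp does not imply the AHp, even in its local form (Theorem \ref{noAHp}). To our knowledge no such example was known. It shows that our hypothesis on the summands is strictly weaker than the one in \cite{AMS}.

As in \cite{AMS,CKLM}, we correct the given vectors coordinate by coordinate, and as in \cite{AMS} we apply the AHSp of $E$ to their moduli. The corrections are only known to be small with respect to one positive functional, and uniform monotonicity was used in \cite{AMS} to make them small in norm. Instead, we apply the AHSp of $E$ both to the moduli and to copies of them whose sign is reversed where the correction is large. The resulting functional is forced to ignore almost all of those places, so there the correction can be omitted (Lemma \ref{signs}). In finite dimensions, a related control of the support is obtained by compactness in \cite[Lemma 3.2]{AS}.

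\begin{definition}\label{def-AHSp}
A Banach space $X$ has the \emph{AHSp} if for each $\eps\in(0,1)$ there is $\eta(\eps)\in(0,\eps)$ with the following property. If $x_k\in S_X$, $\alpha_k\ge0$, $\sum_{k=1}^\infty\alpha_k=1$ and $\|\sum_{k=1}^\infty\alpha_kx_k\|>1-\eta(\eps)$, then there are $A\subset\N$, $x^*\in S_{X^*}$ and $z_k\in S_X$ $(k\in A)$ such that
\[
\sum_{k\in A}\alpha_k>1-\eps,\qquad \|z_k-x_k\|<\eps\quad\text{and}\quad x^*(z_k)=1\quad(k\in A).
\]
A class of spaces has the AHSp \emph{uniformly} if one function $\eta$ serves for all of them.
\end{definition}

We shall work with a homogeneous form of this property. By a \emph{family} we always mean a finite family. For families $x=(x_i)$ and $y=(y_i)$ in $X$ put
\[
L(x)=\sum_i\|x_i\|,\qquad \Delta(x)=L(x)-\Big\|\sum_ix_i\Big\|,\qquad d(x,y)=\sum_i\|x_i-y_i\|.
\]
We call $y$ \emph{aligned} if $\Delta(y)=0$, or equivalently, if some $x^*\in S_{X^*}$ satisfies $\rea x^*(y_i)=\|y_i\|$ for all $i$. Let
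\[
D(x)=D_X(x)=\inf\{d(x,y): y\text{ is aligned}\}\le L(x).
\]
A pair $(a,b)$ of nonnegative numbers is \emph{admissible} for a class $\X$ of Banach spaces if $D\le aL+b\Delta$ for all families in all members of $\X$. The pair $(1,0)$ is always admissible. The \emph{modulus} of $\X$ is
\[
\omega_\X(t)=\inf\{a+bt:(a,b)\text{ is admissible for }\X\}\qquad(t\ge0),
\]
and we write $\omega_X$ if $\X=\{X\}$. This function is concave, nondecreasing and continuous, and $D(x)\le\omega_\X(\Delta(x))$ whenever $L(x)=1$. By considering supporting lines, one sees that it is the least function on $[0,\infty)$ with these properties.

\begin{proposition}\label{char}
A class $\X$ has the AHSp uniformly if and only if $\omega_\X(0)=0$.
\end{proposition}

\begin{proof}
Let $\eta$ be as in Definition \ref{def-AHSp}, and let $L(x)=1$. If $\Delta(x)<\eta(\eps)$, apply the definition to the weights $\|x_i\|$ and the normalizations of the nonzero $x_i$. Put $y_i=\|x_i\|z_i$ for $i\in A$ and $y_i=0$ otherwise. Then $y$ is aligned and $d(x,y)\le2\eps$. If $\Delta(x)\ge\eta(\eps)$, then $D(x)\le1\le\Delta(x)/\eta(\eps)$. So $(2\eps,1/\eta(\eps))$ is admissible, and $\omega_\X(0)=0$.

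Conversely, take an admissible pair $(a,b)$ and $0<\eta<\eps/2$ with $a+b\eta<\eps^2/4$. Let $\alpha_k,x_k$ be as in the definition, and choose $n$ with $\sum_{k>n}\alpha_k<\eps/2$. The family $(\alpha_kx_k)_{k\le n}$ has $L\le1$ and $\Delta<\eta$, so it is at distance less than $\eps^2/4$ from an aligned family $y$. The set $A=\{k\le n:\|\alpha_kx_k-y_k\|<\eps\alpha_k/2\}$ satisfies $\sum_{k\in A}\alpha_k>1-\eps$. The vectors $z_k=y_k/\|y_k\|$, $k\in A$, have the required properties.
\end{proof}

\section{The main results}

Throughout, $E$ is a nonzero real Banach lattice. For $0\ne e\in E_+$, the ideal $E_e$ generated by $e$ is identified, by Kakutani's theorem, with a space $C(K_e)$ in which $e$ is the constant $1$ (see \cite[Section 1.b]{LT}). Thus lattice inequalities may be checked for real numbers, and a positive functional on $E$ acts on $E_e$ as a Radon measure on $K_e$. By a \emph{state} we mean a positive functional of norm one on $E$. Every element of $E_+$ is normed by a state.

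We consider three constructions of a Banach space $Z$ from $E$ and a class $\X$ of nonzero real or complex Banach spaces, called the \emph{fibres}. In each of them every $z\in Z$ has a modulus $|z|\in E_+$, and $\|z\|=\|\,|z|\,\|_E$.

\smallskip
(A) \emph{Sums.} Here $E$ is a solid subspace of $\R^I$ containing the finitely supported functions, $I$ being any set, and $\X=\{X_k:k\in I\}$. The space $Z=(\oplus\sum_kX_k)_E$ consists of all $z\in\prod_kX_k$ with $|z|:=(\|z(k)\|)_k\in E$.

\smallskip
(B) \emph{K\"othe-Bochner spaces.} Here $E$ is a solid subspace of $L_0(\mu)$ for a complete $\sigma$-finite measure $\mu$, and $\X=\{X\}$. The space $Z$ consists of the classes of strongly measurable $X$-valued functions $z$ with $|z|:=\|z(\cdot)\|\in E$.

\smallskip
(C) \emph{Abstract lattices.} Here $E$ is arbitrary and $\X=\{X\}$. For $z=\sum_ke_k\otimes x_k\in E\otimes X$ put $|z|=\sup\{\sum_k\rea x^*(x_k)e_k:\|x^*\|\le1\}$. In any $C(K_e)$ containing the $e_k$, this is the function $\|\sum_ke_k(\cdot)x_k\|$. The space $Z$ is the completion of $E\otimes X$, to which $|\cdot|$ extends by continuity. For instance, $E=C(K)$ gives $C(K,X)$, and $X=\R$ gives $E$.

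\smallskip
In case (C) the elements of $Z$ can also be treated as functions. Indeed, $E_e\otimes X$ is dense in $C(K_e,X)$, so its inclusion in $Z$ extends to an embedding of $C(K_e,X)$ under which $|z|=\|z(\cdot)\|$. Any $z\in Z$ is the sum of a series of tensors $z_m$ with $\sum2^m\|z_m\|<\infty$. If $e\ge\sum2^m|z_m|$, then $z_m\in E_e\otimes X$ (write $z_m$ with linearly independent $x_k$), and the series converges in $C(K_e,X)$. Hence any finitely many elements of $Z$ and of $E$ lie in $C(K_e,X)$ and $C(K_e)$ for a suitable $e$.

In all three cases $|z+w|\le|z|+|w|$ and $|\lambda z|=|\lambda|\,|z|$. Moreover:
\begin{itemize}
\item[(P1)] If $0\le c\le|z|$, there is $z'\in Z$ with $|z'|=c$ and $|z-z'|=|z|-c$. We call it a \emph{part} of $z$.
\item[(P2)] There is a real-linear map $J\colon E\to Z$ with $|Je|=|e|$ for all $e\in E$.
\end{itemize}
For (P1) multiply $z$ pointwise by $c/|z|$, where $0/0=0$. For (P2) fix a unit vector in each fibre. Property (P1) is the decomposability axiom of Kantorovich; see \cite{Ku}.

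For a family $z=(z_i)$ in $Z$ we define two elements of $E_+$,
\[
\Lambda(z)=\sum_i|z_i|,\qquad\Gamma(z)=\Lambda(z)-\Big|\sum_iz_i\Big|.
\]
If $v$ is aligned in $Z$ and the state $\psi$ norms $|\sum v_i|$, then
$\sum\|v_i\|=\psi(|\sum v_i|)\le\sum\psi(|v_i|)\le\sum\|v_i\|$. Therefore
\begin{equation}\label{state}
\psi(\Gamma(v))=0\qquad\text{and}\qquad\psi(|v_i|)=\|v_i\|\quad\text{for all }i.
\end{equation}

We need four lemmas. The first one, a standard completeness argument, shows that it is enough to produce almost aligned families. Put
\[
D^0(x)=D^0_X(x)=\sup_{\delta>0}\ \inf\{d(x,y):\Delta(y)\le\delta\}.
\]
Clearly $D^0\le D$ and $D^0(x)\le d(x,u)+D^0(u)$.

\begin{lemma}\label{iterate}
Let $X$ be a Banach space. Suppose that for every $a>0$ there is $b$ such that $D^0\le aL+b\Delta$ for all families in $X$. Then $D^0=D$.
\end{lemma}

\begin{proof}
Fix $x$ and $\eps>0$. Choose $0<\delta_k<1/k$ such that $D^0(y)<2^{-k}\eps$ whenever $L(y)\le2L(x)+2\eps$ and $\Delta(y)\le\delta_k$. Take $y^1$ with $\Delta(y^1)\le\delta_1$ and $d(x,y^1)<D^0(x)+\eps$. Inductively, take $y^{k+1}$ with $\Delta(y^{k+1})\le\delta_{k+1}$ and $d(y^k,y^{k+1})<2^{-k}\eps$. This is possible because $d(x,y^k)<D^0(x)+2\eps$, and so $L(y^k)\le2L(x)+2\eps$. The families $y^k$ converge to an aligned family $y$ with $d(x,y)\le D^0(x)+2\eps$.
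\end{proof}

\begin{lemma}\label{adjust}
Let $\psi$ be a state, and let $p_i\in E_+$ satisfy $\psi(p_i)=\|p_i\|$ for $1\le i\le n$. If $u=(u_i)_{i\le n}$ is a family in $Z$ with $\psi(\Gamma(u))=0$, then
\[
D^0_Z(u)\le\sum_i\big\|\,|u_i|-p_i\big\|.
\]
\end{lemma}

\begin{proof}
Consider the seminorm $\|z\|_\psi=\psi(|z|)$. We first check that
\begin{equation}\label{extend}
\sup\{\|y+w\|_\psi:|w|\le c\}=\|y\|_\psi+\psi(c)\qquad(y\in Z,\ c\in E_+).
\end{equation}
For $m\in\N$ let $w'$ be a part of $my$ with $|w'|=c\wedge m|y|$, and let $w''=J((c-m|y|)^+)$. Then $|w'|+|w''|=c$. Since $y+w'=(m+1)y-(my-w')$, we have $|y+w'|=|y|+|w'|\le(m+1)|y|$. Consequently
\[
|y+w'+w''|\ge\big|\,|y+w'|-|w''|\,\big|\ge|y|+c-2g_m,
\]
where $g_m=\big((m+1)|y|\big)\wedge(c-m|y|)^+$. On $K_{|y|+c}$ the functions $g_m$ are bounded by $c$ and tend to $0$ pointwise. So $\psi(g_m)\to0$, which gives \eqref{extend}.

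Now let $u_i'$ be a part of $u_i$ with $|u_i'|=|u_i|\wedge p_i$. Since $\psi(\Gamma(u))=0$,
\[
\Big\|\sum_iu_i'\Big\|_\psi\ge\sum_i\|u_i\|_\psi-\sum_i\|u_i-u_i'\|_\psi=\sum_i\psi(|u_i|\wedge p_i).
\]
Given $\delta>0$, apply \eqref{extend} $n$ times to find $w_i$ with $|w_i|\le(p_i-|u_i|)^+$ such that the vectors $v_i=u_i'+w_i$ satisfy $\|\sum v_i\|_\psi>\sum\psi(p_i)-\delta$. As $|v_i|\le p_i$ and $\psi(p_i)=\|p_i\|$, it follows that $\Delta(v)<\delta$. Finally, $|v_i-u_i|\le\big|\,|u_i|-p_i\big|$.
\end{proof}

The next lemma replaces uniform monotonicity.

\begin{lemma}\label{signs}
Let $(a,b)$ be admissible for $E$, and let $0\le d_i\le r_i$ in $E$ with $\sum_{i=1}^n\|r_i\|=1$. Put
\[
\kappa=a+b\Big(1-\Big\|\sum_i(r_i-d_i)\Big\|\Big).
\]
For each $\eps>0$ there are a state $\psi$ and elements $p_i\ge0$ and $0\le c_i\le d_i$ such that $\psi(p_i)=\|p_i\|$, $\psi(c_i)=0$, and
\[
\sum_i\|r_i-p_i\|\le2\kappa+\eps,\qquad\sum_i\|d_i-c_i\|\le2\kappa+\eps.
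\]
\end{lemma}

\begin{proof}
Fix an integer $m>2/\eps$. For $1\le j\le m$ define
\[
t_{ij}=(md_i)\wedge(jr_i)-(md_i)\wedge((j-1)r_i),\qquad q_{ij}=r_i-2t_{ij}.
\]
Then $0\le t_{ij}\le r_i$ and $\sum_jt_{ij}=md_i$. At each point, all the $t_{ij}$ $(1\le j\le m)$ but at most one equal $0$ or $r_i$, and for these $q_{ij}^-=t_{ij}$. Hence
\begin{equation}\label{q}
|q_{ij}|\le r_i,\qquad\frac1m\sum_jq_{ij}=r_i-2d_i,\qquad\frac1m\sum_jq_{ij}^-\ge d_i-\frac{r_i}m.
\end{equation}

Consider the family in $E$ formed by all the $r_i$ together with all the $q_{ij}/m$. It has $L\le2$ and its sum is $2\sum(r_i-d_i)$, so it has $D\le2\kappa$. Choose an aligned family, formed by elements $\tilde r_i$ and $\tilde q_{ij}/m$, such that
\[
\sum_i\eps_i<2\kappa+\frac\eps2,\qquad\text{where}\quad\eps_i=\|r_i-\tilde r_i\|+\frac1m\sum_j\|q_{ij}-\tilde q_{ij}\|.
\]
Let $\psi$ be a state satisfying \eqref{state} for this family, and put $p_i=|\tilde r_i|$. Then $\psi(p_i)=\|p_i\|$ and $\|r_i-p_i\|\le\eps_i$.

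Any two members $f,g$ of a family in $E$ satisfy $2(f^+\wedge g^-)\le|f|+|g|-|f+g|\le\Gamma$. Therefore $\psi$ vanishes at $h_{ij}=\tilde r_i^{\,+}\wedge\tilde q_{ij}^{\,-}$. Since $q_{ij}^-=r_i^+\wedge q_{ij}^-$, we have
\[
|q_{ij}^--h_{ij}|\le|r_i-\tilde r_i|+|q_{ij}-\tilde q_{ij}|.
\]
Put $c_i=d_i\wedge\frac1m\sum_jh_{ij}$. Then $\psi(c_i)=0$, and by \eqref{q},
\[
0\le d_i-c_i\le\frac{r_i}m+\frac1m\sum_j|q_{ij}^--h_{ij}|.
\]
Thus $\|d_i-c_i\|\le\|r_i\|/m+\eps_i$, and it remains to sum over $i$.
\end{proof}

\begin{lemma}\label{pointwise}
Let $(a,b)$ be admissible for $\X$, let $z=(z_i)_{i\le n}$ be a family in $Z$, let $\varphi$ be a state and let $\eps>0$. There is a family $y$ in $Z$ such that $\Gamma(y)=0$, $|z_i-y_i|\le|z_i|$ for all $i$, and
\[
\sum_i\varphi(|z_i-y_i|)\le(a+\eps)\varphi(\Lambda(z))+b\varphi(\Gamma(z))+\eps.
\]
\end{lemma}

\begin{proof}
Let $X$ be a fibre and $0\ne x\in X^n$. Choose an aligned family $y^x$ with $d(x,y^x)<(a+\eps)L(x)+b\Delta(x)$. Replace $y_i^x$ by $0$ whenever $\|x_i-y_i^x\|\ge\|x_i\|$; the family stays aligned and the distance does not increase. By continuity, $x$ has an open neighbourhood $U_x$ in $X^n$ such that
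\begin{equation}\label{local}
d(x',y^x)\le(a+\eps)L(x')+b\Delta(x'),\qquad\|x_i'-y_i^x\|\le\|x_i'\|\qquad(x'\in U_x).
\end{equation}
We regard $z$ as the function $t\mapsto(z_i(t))_{i\le n}$.

In case (A) put $y(k)=y^{z(k)}$, or $y(k)=0$ if $z(k)=0$. In case (B) we may assume that $z$ has separable range. Its nonzero values are then covered by a sequence of sets $U_{x^j}$. Put $y(t)=0$ if $z(t)=0$, and otherwise $y(t)=y^{x^j}$ for the first $j$ with $z(t)\in U_{x^j}$. This function is strongly measurable. In both cases $|z_i-y_i|\le|z_i|$, so $y_i\in Z$. Also $\Gamma(y)=0$ and $\sum|z_i-y_i|\le(a+\eps)\Lambda(z)+b\Gamma(z)$, as required.

In case (C) choose $e$ with $z_i\in C(K_e,X)$ for all $i$, and let $\nu$ be the measure representing $\varphi$. The open sets $z^{-1}(U_x)$ cover $\{z\ne0\}$. By regularity there are finitely many disjoint compact sets $F_j\subset z^{-1}(U_{x^j})$ such that the integral of $\Lambda(z)$ outside $\bigcup F_j$ is less than $\eps$. Take continuous functions $0\le h_j\le1$ with disjoint supports contained in $z^{-1}(U_{x^j})$, and with $h_j=1$ on $F_j$. Put $y(t)=\sum_jh_j(t)y^{x^j}$. Then $\Gamma(y)=0$, and $|z_i-y_i|\le|z_i|$ by \eqref{local} and convexity. To finish, integrate with respect to $\nu$, using the first inequality of \eqref{local} on $\bigcup F_j$ and $\sum|z_i-y_i|\le\Lambda(z)$ elsewhere.
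\end{proof}

We can now prove the characterization.

\begin{theorem}\label{main}
Let $Z$ be obtained from a Banach lattice $E$ and a class of fibres $\X$ as in {\rm(A)}, {\rm(B)} or {\rm(C)}. Then $Z$ has the AHSp if and only if $E$ has the AHSp and $\X$ has the AHSp uniformly. In that case, for all $t\ge0$,
\begin{equation}\label{moduli}
\max\Big\{\frac{\omega_E(t)}5,\frac{\omega_\X(t)}3\Big\}\le\omega_Z(t)\le6\,\omega_E\big(t+\omega_\X(t)\big).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Sufficiency.} Let $(a,b)$ be admissible for $\X$ and $(a',b')$ for $E$. Fix $\eps>0$ and a family $z$ in $Z$ with $L(z)=1$, and write $t=\Delta(z)$. Choose a state $\varphi$ that norms $|\sum z_i|$. Then
\[
1-t\le\varphi(\Lambda(z))\le1\qquad\text{and}\qquad\varphi(\Gamma(z))\le t.
\]
Take $y$ from Lemma \ref{pointwise}, and put $r_i=|z_i|$ and $d_i=|z_i-y_i|\le r_i$. We have
\[
\Big\|\sum_i(r_i-d_i)\Big\|\ge\varphi(\Lambda(z))-\sum_i\varphi(d_i)\ge1-t-(a+bt+2\eps).
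\]
So Lemma \ref{signs}, applied with the pair $(a',b')$, provides $\psi$, $p_i$ and $c_i$ with
\[
\kappa\le a'+b'(t+a+bt+2\eps).
\]
Let $w_i$ be a part of $z_i-y_i$ with $|w_i|=c_i$, and put $u_i=y_i+w_i$. Since $\Gamma(y)=0$ and $\psi(|w_i|)=0$, we get $\psi(\Gamma(u))=0$. Furthermore,
\[
|z_i-u_i|=d_i-c_i,\qquad\big|\,|u_i|-p_i\big|\le(d_i-c_i)+|r_i-p_i|.
\]
Lemma \ref{adjust} now gives
\[
D^0_Z(z)\le d(z,u)+D^0_Z(u)\le2\sum_i\|d_i-c_i\|+\sum_i\|r_i-p_i\|\le6\kappa+3\eps.
\]
Letting $\eps\to0$ and using homogeneity, we obtain for all families in $Z$
\begin{equation}\label{affine}
D^0_Z\le6(a'+b'a)L+6b'(1+b)\Delta.
\end{equation}

Suppose that $\omega_E(0)=\omega_\X(0)=0$. Choosing first $(a',b')$ and then $(a,b)$, we can make $a'+b'a$ arbitrarily small. So $D_Z^0=D_Z$ by Lemma \ref{iterate}. Then \eqref{affine} yields $\omega_Z(t)\le6\big(a'+b'(t+a+bt)\big)$ for all admissible pairs. Taking infima gives the upper estimate in \eqref{moduli}. In particular $\omega_Z(0)=0$, and $Z$ has the AHSp by Proposition \ref{char}.

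\medskip
\emph{Necessity for the lattice.} Let $x=(x_i)$ be a nonzero family in $E$, and let $z=(Jx_i)$. These two families have the same $L$ and the same $\Delta$. Let $v$ be any aligned family in $Z$ with the same index set, and let $\psi$ satisfy \eqref{state}. Put
\[
g_i=|v_i-z_i|,\qquad u_i=(x_i-2g_i)^+-(x_i+2g_i)^-\in E.
\]
We claim that $\psi(\Gamma(u))=0$. Let $e=\Lambda(x)+\Lambda(v)$. Since $\Gamma(v)$ vanishes $\psi$-almost everywhere on $K_e$, it suffices to show that $\Gamma(u)(t)=0$ whenever $\Gamma(v)(t)=0$.

Fix such a point $t$. The formula $\rho(w)=|w|(t)$ defines a seminorm on $\{w\in Z:|w|\in E_e\}$, and $\rho(\sum v_i)=\sum\rho(v_i)$. By the Hahn-Banach theorem there is a real-linear functional $\zeta\le\rho$ with $\zeta(v_i)=\rho(v_i)$ for all $i$. As $\rho(J(x_i-x_i(t)e))=0$, we get
\[
x_i(t)\,\zeta(Je)=\zeta(z_i)\ge\rho(v_i)-g_i(t)\ge|x_i(t)|-2g_i(t).
\]
If $u_i(t)\ne0$, the last expression is positive, and $u_i(t)$ has the sign of $x_i(t)$, which is therefore the sign of $\zeta(Je)$. Thus all nonzero $u_i(t)$ have the same sign. This proves the claim.

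We have $|x_i-u_i|\le2g_i$ and $\big|\,|u_i|-|v_i|\,\big|\le3g_i$. Lemma \ref{adjust}, applied in the space $E$ with $p_i=|v_i|$, gives $D_E^0(x)\le5\sum\|g_i\|=5d(z,v)$. Hence $D_E^0(x)\le5D_Z(z)$. If $Z$ has the AHSp, Lemma \ref{iterate} applies to $E$, and we conclude that $\omega_E\le5\omega_Z$.

\medskip
\emph{Necessity for the fibres.} Let $x$ be a family in a fibre $X$ with $L(x)=1$. Take $e\in E_+$ of norm one; in case (A), with $X=X_k$, take it supported on $\{k\}$. Put $z_i=e(\cdot)x_i\in Z$, so that $L(z)=1$ and $\Delta(z)=\Delta(x)$. We claim that $D^0_X(x)\le3D_Z(z)$.

Since $D_X^0(x)\le1$, we may assume that $D_Z(z)<1/3$. Fix $\tau$ with $D_Z(z)<\tau<1/3$. Choose an aligned $v$ with $d(z,v)<\tau$, and a state $\psi$ satisfying \eqref{state}. Then
\[
\psi(e)=\sum_i\psi(|z_i|)\ge L(v)-\tau\ge1-2\tau>\tfrac13.
\]
For $M>0$ the element $G=\sum|z_i-v_i|+M\Gamma(v)$ satisfies $\psi(G)<\tau<3\tau\psi(e)$. So the inequality $G\ge3\tau e$ is false, and there is a point $t$ with $0\le G(t)<3\tau e(t)$. In case (A) necessarily $t=k$. In case (C), $t$ belongs to a space $K_{e'}$ on which $e$ and the $v_i$ are represented. The vectors $y_i=v_i(t)/e(t)\in X$ satisfy $d(x,y)+M\Delta(y)<3\tau$. As $M$ is arbitrary, $D_X^0(x)\le3\tau$, and the claim follows.

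If $Z$ has the AHSp, Lemma \ref{iterate} applies to every fibre, and $\omega_\X\le3\omega_Z$. By Proposition \ref{char} the proof is complete.
\end{proof}

The AHp with a given function implies the AHSp with a function depending only on it (see the proof of \cite[Proposition 2.2]{CKLM}). So Theorem \ref{main} contains \cite[Theorem 2.10]{AMS}. For finite-dimensional $E$ it gives \cite[Theorem 3.3]{AS}. Since the lattices $L_p(\mu)$, $1\le p\le\infty$, have the AHSp, we also obtain the following consequence of \cite[Theorem 4.1]{AAGM}.

\begin{corollary}\label{cor}
Let $1\le p\le\infty$.
\begin{itemize}
\item[(a)] The pair $\big(\ell_1,(\oplus\sum_kX_k)_{\ell_p}\big)$ has the BPBp if and only if the spaces $X_k$ have the AHSp uniformly.
\item[(b)] For a nonzero $\sigma$-finite measure $\mu$, the pair $(\ell_1,L_p(\mu,X))$ has the BPBp if and only if $(\ell_1,X)$ has it.
\end{itemize}
\end{corollary}

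The rest of the paper is devoted to two examples built from the same blocks. For $n\ge3$ and $0<s\le1/2$, let $X_{n,s}$ be $\K^n$, with unit vectors $e_1,\dots,e_n$, under the norm
\[
\|x\|=\|x\|_1-s\min|x|=\max_{j\le n}N_j(x).
\]
Here $\min|x|=\min_j|x(j)|$ and $N_j(x)=\|x\|_1-s|x(j)|$. Each $N_j$ is a norm, $\|e_j\|=1$, and $\frac12\|x\|_1\le\|x\|\le\|x\|_1$.

\begin{lemma}\label{blocks}
{\rm(a)} For every aligned family $(v_l)$ in $X_{n,s}$ there is $j\le n$ such that $\|\lambda e_j-v_l\|\ge\lambda$ for all $l$ and all $\lambda\ge0$.

{\rm(b)} Let $\K=\R$ and $0<\beta<1$, and put $s_n=\frac12n^{1-1/\beta}$. The class $\X_\beta=\{X_{n,s_n}:n\ge3\}$ satisfies $\omega_{\X_\beta}(t)\le3t^\beta$ for $t\ge0$.
\end{lemma}

\begin{proof}
(a) Choose $j$ with $N_j(\sum v_l)=\|\sum v_l\|=\sum\|v_l\|$. Then $N_j(v_l)=\|v_l\|$, that is, $|v_l(j)|=\min|v_l|$, for every $l$. Since $n\ge3$, the norm dominates the sum of the moduli of any two coordinates. So for any $k\ne j$,
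\[
\|\lambda e_j-v_l\|\ge|\lambda-v_l(j)|+|v_l(k)|\ge\lambda.
\]

(b) Let $x=(x_l)$ be a family in the real space $X_{n,s}$ with $L(x)=1$. Changing the signs of some coordinates, we may assume that $\sum x_l\ge0$. Let $i$ index a smallest coordinate of this sum. The functional $f(y)=\sum_ky(k)-sy(i)$ norms the sum, and
\[
\|x_l\|-f(x_l)=s\big(|x_l(i)|-\min|x_l|\big)+2f(x_l^-).
\]
Put $P=\sum_l(|x_l(i)|-\min|x_l|)$ and $Q=\sum_l\|x_l^-\|_1$. Since $s\le1/2$, summation gives $sP+Q\le\Delta(x)$.

For $j\le n$, let $y_l$ be the vector $x_l^+$ with its $j$-th coordinate lowered to $\min x_l^+$. These vectors are nonnegative and take their minimum at $j$, so they are aligned. Hence
\[
D(x)\le Q+\sum_l\big(x_l^+(j)-\min x_l^+\big)\qquad(j\le n).
\]
Taking $j=i$ and using $\min x_l^+\ge\min|x_l|-\|x_l^-\|_1$, we get $D(x)\le2Q+P\le\Delta(x)/s$. Averaging over $j$ instead, we get $D(x)\le\Delta(x)+2/n$. For $s=s_n$, writing $\Delta=\Delta(x)\le1$, we obtain
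\[
D(x)\le\Delta+\min\{2n^{1/\beta-1}\Delta,\,2/n\}\le\Delta+\big(2n^{1/\beta-1}\Delta\big)^\beta(2/n)^{1-\beta}\le3\Delta^\beta.\qedhere
\]
\end{proof}

We shall use one more remark. Suppose that, in case (A), $E$ is strictly monotone, that is, $\|e\|<\|f\|$ whenever $0\le e\le f$ and $e\ne f$. An aligned family $v$ in $Z$ satisfies $\|\,|\sum v_i|\,\|=\|\Lambda(v)\|$, so $\Gamma(v)=0$. Thus \emph{it is aligned in each coordinate}.

Recall from \cite[Definition 2.1]{CKLM} that $Y$ has the \emph{AHp with function} $\delta\colon(0,1)\to(0,1)$ if there is a $1$-norming set $C\subset S_{Y^*}$ with the following property. For $x^*\in C$ and $\eps\in(0,1)$ there is $y^*\in S_{Y^*}$ such that every $x\in S_Y$ with $\rea x^*(x)>1-\delta(\eps)$ is at distance less than $\eps$ from $\{y\in S_Y:y^*(y)=1\}$. By \cite[Proposition 2.2]{CKLM}, a space has the AHSp as soon as, for some fixed $\delta$, each of its finite-dimensional subspaces lies in a subspace having the AHp with function $\delta$. This is the local form of the AHp mentioned in the Introduction.

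\begin{theorem}\label{noAHp}
Let $1\le p<\infty$. The real or complex Banach lattice
\[
Z=\Big(\oplus\sum_{n\ge3}X_{n,1/(2n)}\Big)_{\ell_p},
\]
which is reflexive for $p>1$, has the AHSp. It fails the AHp, and even the local form of the AHp.
\end{theorem}

\begin{proof}
The real space has the AHSp by Lemma \ref{blocks}(b), with $\beta=1/2$, and Theorem \ref{main}. The complex space is the sum of copies of $\C$ with respect to the real one, so it has the AHSp by Theorem \ref{main} again.

Given $\delta$, choose $n\ge3$ with $1/n<\delta(1/2)$, and put $s=1/(2n)$. Suppose that a subspace $Y$ of $Z$ contains the summand $X_{n,s}$ and has the AHp with function $\delta$ and norming set $C$. The vector $u=(n-s)^{-1}\sum_je_j$ has norm one. So there are $x^*\in C$ and a scalar $\sigma$ with $|\sigma|=1$ such that $\rea x^*(\sigma u)>1-s/n$. Then $\sum_j\rea x^*(\sigma e_j)>n-2s$, and therefore
\[
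\rea x^*(\sigma e_j)>1-2s>1-\delta(1/2)\qquad(j\le n).
\]
The AHp provides an aligned family $(v_j)_{j\le n}$ in $Y$ with $\|\sigma e_j-v_j\|<1/2$ for all $j$. The components of the vectors $\sigma^{-1}v_j$ in $X_{n,s}$ form an aligned family, whose $j$-th member is within $1/2$ of $e_j$ for every $j$. This contradicts Lemma \ref{blocks}(a).
\end{proof}

In particular, the spaces $X_{n,1/(2n)}$ have the AHSp uniformly but do not have the AHp uniformly.

The lower estimate in \eqref{moduli} is attained, up to the constants, when $E=\R$ or the fibres are $\R$. We finish by showing that the upper estimate cannot be improved either.

\begin{theorem}\label{sharp}
Let $0<\alpha,\beta<1$. There are a Banach sequence lattice $E$, a sequence $\X$ of finite-dimensional real spaces and a constant $C$ such that the sum $Z$ satisfies
\[
\omega_E(t)\le Ct^\alpha,\qquad\omega_\X(t)\le3t^\beta,\qquad\omega_Z(t)\ge\frac\alpha{12}\,t^{\alpha\beta}\qquad(0<t\le1).
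\]
\end{theorem}

\begin{proof}
Put $\theta=2^{\alpha-1}$, and $w_k=\theta^j$ for $2^j\le k<2^{j+1}$, $j\ge0$. Then $k^{\alpha-1}\le w_k\le2k^{\alpha-1}$, so $W(m)=\sum_{k\le m}w_k$ satisfies
\begin{equation}\label{W}
m^\alpha\le W(m)\le\frac2\alpha m^\alpha.
\end{equation}
Let $E$ be the Lorentz space $d(w,1)$, formed by the null sequences $x$ for which
\[
\|x\|=\int_0^\infty W\big(\#\{k:|x(k)|>\lambda\}\big)\,d\lambda<\infty.
\]
It is strictly monotone, its finitely supported vectors are dense, and $f(x)=\sum_kw_kx(k)$ is a functional of norm one on it.

\emph{The modulus of $E$.} Let $u\ne0$ take values in $\{-1,0,1\}$ and have $m$ nonzero coordinates, where $2^j\le m<2^{j+1}$. Define $u'(k)=1$ for $k<2^j$, $u'(k)=u^+(k)$ for $2^j\le k<2^{j+1}$, and $u'(k)=0$ for $k\ge2^{j+1}$. Since $w$ is constant on the middle block, $f(u')=\|u'\|$. We also have
\[
\|u\|-f(u)=\sum_k\Big((w_k-\theta^j)^++\theta^j|u(k)|-w_ku(k)\Big).
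\]
The $k$-th term is zero if $u(k)=u'(k)$, and is at least $(1-\theta)\theta^j\ge(1-\theta)m^{\alpha-1}$ otherwise. Let $h$ be the number of coordinates where $u$ and $u'$ differ. By \eqref{W},
\[
1-\frac{f(u)}{\|u\|}\ge\frac{\alpha(1-\theta)}2\,\frac hm,\qquad\frac{\|u-u'\|}{\|u\|}\le\frac{2W(h)}{W(m)}\le\frac4\alpha\Big(\frac hm\Big)^\alpha.
\]
Hence, with a constant $C$ depending only on $\alpha$,
\begin{equation}\label{lorentz}
\|u-u'\|\le C\|u\|\big(1-f(u)/\|u\|\big)^\alpha.
\end{equation}

We now show that $D(x)\le C\Delta(x)^\alpha$ for every family $x$ in $E$ with $L(x)=1$. By continuity we may assume that the $x_i$ are finitely supported. Using its level sets, split each $x_i$ into finitely many positive multiples of $\{-1,0,1\}$-valued vectors whose norms add up to $\|x_i\|$. This preserves $L$ and $\Delta$. It does not decrease $D$, because an aligned family stays aligned when groups of its members are added together. So we may assume that $x_i=\lambda_iu_i$, with $\lambda_i>0$ and $u_i$ as above. After a permutation of the coordinates and changes of signs, we may also assume that $\sum x_i$ is nonnegative and nonincreasing. Then $\Delta(x)=\sum(\|x_i\|-f(x_i))$. The family $(\lambda_iu_i')$ is aligned, so \eqref{lorentz} and Jensen's inequality give $D(x)\le C\Delta(x)^\alpha$. Thus $\omega_E(t)\le Ct^\alpha$.

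\emph{The modulus of $Z$.} Partition $\N$ into sets $I_n$, $n\ge3$, with $\#I_n=n$. Put $X_k=X_{n,s_n}$ for $k\in I_n$, where $s_n$ is as in Lemma \ref{blocks}(b). Then $\omega_\X(t)\le3t^\beta$.

Fix $n$ and let $\gamma=n^{-n}/W(n)$. For each of the $n^n$ maps $\pi\colon I_n\to\{1,\dots,n\}$, define $z_\pi\in Z$ by $z_\pi(k)=\gamma e_{\pi(k)}$ for $k\in I_n$, and $z_\pi(k)=0$ otherwise. Then $\|z_\pi\|=n^{-n}$, and $\sum_\pi z_\pi(k)=\gamma n^{n-1}(1,\dots,1)$ for $k\in I_n$. So the family $z=(z_\pi)$ has
\[
L(z)=1,\qquad\Delta(z)=\frac{s_n}n=\frac12n^{-1/\beta}.
\]
Let $(v_\pi)$ be any aligned family in $Z$. It is aligned in each coordinate. By Lemma \ref{blocks}(a), for each $k\in I_n$ there is $j_k$ such that $\|\gamma e_{j_k}-v_\pi(k)\|\ge\gamma$ for all $\pi$. Since $w_1=1$, we get $\|z_\pi-v_\pi\|\ge\gamma$ whenever $\pi(k)=j_k$ for some $k$. The proportion of such maps $\pi$ is $1-(1-1/n)^n\ge1/2$. Consequently
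\[
\omega_Z\Big(\frac12n^{-1/\beta}\Big)\ge D(z)\ge\frac1{2W(n)}\ge\frac\alpha4n^{-\alpha}.
\]
Given $0<t\le1$, choose $n\ge3$ with $t^{-\beta}\le n\le3t^{-\beta}$. As $\omega_Z$ is nondecreasing, we conclude that $\omega_Z(t)\ge\frac\alpha{12}t^{\alpha\beta}$.
\end{proof}

\end{document}
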